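\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem*{que*}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Diam}{\mathrm{Diam}}
\newcommand{\norm}[1]{\lVert #1\rVert_\infty}

\title[Optimal convergence rates for $\ell^p$-relaxation]{Optimal convergence rates for $\ell^p$-relaxation on graphs with arbitrary boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a factor depending only on $p$, the worst-case expected time for asynchronous $\ell^p$-relaxation to come within $\epsilon$ of the $p$-harmonic extension. With $n$ interior vertices and any number of boundary vertices, this time has order $n^{\beta_p}\log(1/\epsilon)$ for $p\ge2$ and $n^{\beta_p}\epsilon^{-(2-p)/(p-1)}$ for $1<p<2$, where $\beta_p=\max\{2p/(p-1),3\}$. The refinement by average degree is also sharp in all parameters. This improves a theorem of Gan, Peres and Zuo, whose bounds count the boundary vertices and leave a logarithmic gap for $p\ge2$. The proof goes through graph-dependent estimates, valid for every $p$, in terms of a nonlinear hitting time. These estimates also show that the approximation time is not approximately decreasing in $p$.
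\end{abstract}
\maketitle

\section{Introduction}
Let $G=(V,E)$ be a finite connected simple graph whose vertices are split into a nonempty interior $I$ and a nonempty boundary $B$. Fix $1<p<\infty$. For $f:V\to\R$ and $v\in I$, write $m_v(f)$ for the minimizer of $y\mapsto\sum_{w\sim v}|y-f(w)|^p$. Starting from a profile $f_0:V\to[0,1]$, the asynchronous \emph{$\ell^p$-relaxation dynamics} use independent uniform vertices $v_1,v_2,\ldots\in I$ and set
\begin{equation}\label{eq:dyn}
f_t(v_t)=m_{v_t}(f_{t-1}),\qquad f_t(v)=f_{t-1}(v)\quad\text{for }v\ne v_t.
\end{equation}
No update increases the {\bf $\ell^p$-energy} $\en_p(f):=\sum_{\{v,w\}\in E}|f(v)-f(w)|^p$. Almost surely, $f_t$ tends to the {\bf $p$-harmonic extension} $h$ of $f_0|_B$, the unique minimizer of $\en_p$ with these boundary values. We are interested in the {\bf $\epsilon$-approximation time}
\[
\tau_p(\epsilon):=\min\{t\ge0:\norm{f_t-h}\le\epsilon\}.
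\]
Gan, Peres and Zuo~\cite{GPZ} found the worst-case order of $\E[\tau_p(\epsilon)]$ in terms of $|V|$, exactly for $p<2$ and up to a factor $\log(|V|/\epsilon)$ for $p\ge2$. They left the following open.

\begin{que*}
What is the exact order for $p\ge2$? Does the size of the boundary matter?
\end{que*}

Throughout this paper, $n:=|I|$ counts only the \emph{interior} vertices.

\subsection{The expected approximation time in terms of $n$ and $\epsilon$}
Put
\[
\beta_p:=\max\Bigl\{\frac{2p}{p-1},3\Bigr\},\qquad
\Lambda_p(\epsilon):=\begin{cases}\epsilon^{-\frac{2-p}{p-1}}&p\in(1,2),\\ \log(1/\epsilon)&p\in[2,\infty).\end{cases}
\]

\begin{thm}\label{th:simple}
For each $p\in(1,\infty)$ there are $c_p,C_p>0$ such that the following hold for all $\epsilon\in(0,1/2]$.
\begin{itemize}
\item[{\bf(a)}] On every connected graph with $n$ interior vertices and a nonempty boundary of any size, every $f_0:V\to[0,1]$ satisfies
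\[\E[\tau_p(\epsilon)]\le C_p\,n^{\beta_p}\Lambda_p(\epsilon).\]
\item[{\bf(b)}] For each $N\ge C_p$, some connected graph with $|V|\le N$ and some $f_0:V\to[0,1]$ satisfy $\tau_p(\epsilon)\ge c_pN^{\beta_p}\Lambda_p(\epsilon)$ along every update sequence.
\end{itemize}
\end{thm}

This improves \cite[Theorem~1.2]{GPZ} in three ways. First, $|V|$ is replaced by $|I|$ in the upper bound, for every $p$. Amir, Nazarov and Peres \cite[Question~6.2]{ANP} posed the problem in terms of $|I|$, and conjectured the exponent $\beta_p$ for $p>2$. This was confirmed in~\cite{GPZ} when $|B|=O(|I|)$, and Theorem~\ref{th:simple} confirms it in general. Second, for $p\ge2$ the factor $\log(|V|/\epsilon)$ becomes $\log(1/\epsilon)$. Third, for $p\ge2$ the lower bound gains the matching factor $\log(1/\epsilon)$. The lower bounds for $p<2$, and for $\epsilon$ bounded away from zero, are those of~\cite{ANP,GPZ}.

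\subsection{Sharp bounds using the interior average degree}
For $S\subseteq V$, let $E(S)$ be the set of edges with both endpoints in $S$. Write
\[
D_G:=2|E|/|V|,\qquad D_I:=\max\{1,\,2|E(I)|/n\}.
\]
As in~\cite{ANP,GPZ}, let $\theta_p:=\frac1{p-1}$ for $p\le2$ and $\theta_p:=\max\{\frac{3-p}{p-1},0\}$ for $p\ge2$, and let $F_*(n,p,D):=n^{-\beta_p}(D/n)^{-\theta_p}$. Explicitly,
\begin{equation}\label{eq:F}
\frac1{F_*(n,p,D)}=\begin{cases}n^2(nD)^{\frac1{p-1}}&p\in(1,2),\\ n^3D^{\theta_p}&p\in[2,\infty).\end{cases}
\end{equation}

\begin{thm}\label{th:main}
For each $p\in(1,\infty)$ there are $c_p,C_p>0$ such that the following hold for all $\epsilon\in(0,1/2]$.
\begin{itemize}
\item[{\bf(a)}] On every connected graph with $n$ interior vertices and a nonempty boundary of any size, every $f_0:V\to[0,1]$ satisfies
\[\E[\tau_p(\epsilon)]\le \frac{C_p\Lambda_p(\epsilon)}{F_*(n,p,D_I)}.\]
\item[{\bf(b)}] For $N\ge C_p$ and $2\le D\le N$, some connected graph with $|V|\le N$ and $D_G\le D$, and some $f_0:V\to[0,1]$, satisfy
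\[\tau_p(\epsilon)\ge\frac{c_p\Lambda_p(\epsilon)}{F_*(N,p,D)}\]
along every update sequence.
\end{itemize}
\end{thm}

The right side of \eqref{eq:F} is nondecreasing in each of the two variables $n$ and $nD$. Since $nD_I\le2|E|$, part (a) remains true with $(|V|,D_G)$ in place of $(n,D_I)$. Hence the two parts match, and Theorem~\ref{th:main} contains \cite[Theorem~1.3]{GPZ}. To get Theorem~\ref{th:simple}, use $D_I\le n$ in (a) and choose $D=N$ in (b).

In the {\bf synchronous dynamics}, $f^*_t(v)=m_v(f^*_{t-1})$ for all $v\in I$ at once, and the boundary values stay fixed. Denote the resulting approximation time by $\tau_p^{sync}(\epsilon)$.

\begin{cor}\label{cor:sync}
Theorem~\ref{th:main} holds for $\tau_p^{sync}(\epsilon)$, with the bound in {\rm(a)} divided by $n$ and the bound in {\rm(b)} divided by $N$.
\end{cor}

The upper bounds are proved in Section~\ref{s:upper}, and the lower bounds in Section~\ref{s:lower}.

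\subsection{Graph-dependent convergence rates for all $p$}
Fix boundary values $\psi:B\to[0,1]$ with $p$-harmonic extension $h$, and let $\Omega_\psi$ be the set of $f:V\to[0,1]$ with $f|_B=\psi$. The {\bf residual} of $f$ is $R_pf(v):=f(v)-m_v(f)$ for $v\in I$, and $R_pf:=0$ on $B$. For $s>0$, let $K_\psi(s)$ be the least $K\ge1$ such that
\begin{equation}\label{eq:K}
\norm{f-h}\le K\norm{R_pf}\qquad\text{for all }f\in\Omega_\psi\text{ with }\norm{f-h}\ge s.
\end{equation}
This quantity is finite by compactness, and is nonincreasing in $s$. It serves as a hitting time of $B$ at scale $s$. Summing over dyadic scales, we put
\[
H_\psi(\epsilon):=\sum_{k\ge0:\ 2^k\epsilon<1}K_\psi(2^k\epsilon).
\]

\begin{thm}\label{th:graph}
For each $p\in(1,\infty)$ there are $c_p,C_p>0$ such that the following hold for all $G$, $B$, $\psi$ and $\epsilon\in(0,1/2]$.
\begin{itemize}
\item[{\bf(a)}] From any initial profile in $\Omega_\psi$, we have $\tau_p^{sync}(\epsilon)\le3H_\psi(\epsilon)$ and
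\[
\Pr(\tau_p(\epsilon)>t)\le2n\exp\Bigl(C_pH_\psi(\epsilon)-\frac t{2n}\Bigr)\qquad(t=0,1,2,\ldots).
\]
Moreover, $\E[\tau_p(\epsilon)]\le C_p\,n\,(H_\psi(\epsilon)+\log n)$.
\item[{\bf(b)}] If $\epsilon<1/2$ or $\psi\equiv0$, then some $f_0\in\Omega_\psi$ satisfies
\[\E[\tau_p(\epsilon)]\ge c_p\,n\,(K_\psi(2\epsilon)+\log n).\]
\end{itemize}
\end{thm}

There is a unique function $u$ with $u|_B=0$ and $R_pu=1$ on $I$ (see Section~\ref{s:graph}). We call $t_{p,B}:=\max u$ the {\bf $p$-hitting time} of $B$. For $p=2$ it equals $t_B$, the maximal mean hitting time of $B$ by simple random walk.

\begin{cor}\label{cor:hit}
Let $f_0:V\to[0,1]$ and $\epsilon\in(0,1/2]$. If $p=2$ or $f_0|_B$ is constant, then
\[
\E[\tau_p(\epsilon)]\le C_p\,n\bigl(t_{p,B}\log(1/\epsilon)+\log n\bigr).
\]
Conversely, some $f_0$ vanishing on $B$ satisfies $\E[\tau_p(1/2)]\ge c_p\,n\,(t_{p,B}+\log n)$.
\end{cor}

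Let $T_p(G,B,\epsilon)$ be the supremum of $\E[\tau_p(\epsilon)]$ over all $f_0:V\to[0,1]$. Corollary~\ref{cor:hit} shows that on every graph,
\[
T_2(G,B,1/2)=\Theta\bigl(n(t_B+\log n)\bigr).
\]
This closes the logarithmic gap in \cite[Proposition~1.6]{GPZ}, where the lower bound was proved.

It is conjectured in \cite[Question~6.1]{GPZ} that $T_{p_2}\le C_{p_1,p_2}T_{p_1}$ whenever $p_1<p_2$. In \cite[Question~6.2]{GPZ} it is asked whether $T_p\le C_p|I||E|\Diam(G)\log(|V|/\epsilon)$ for $p>2$. Both inequalities fail.

\begin{prop}\label{prop:examples}\leavevmode
\begin{itemize}
\item[{\bf(a)}] For all $1<p_1<p_2<\infty$ there are $c>0$ and graphs with $|B|=1$ and $n\to\infty$ for which
\[
T_{p_2}(G,B,1/2)\ge c\,\frac{\log n}{\log\log n}\,T_{p_1}(G,B,1/2).
\]
\item[{\bf(b)}] For $p>2$ and even $n$, there is a graph with $|V|=2n+1$, $|E|\le3n$ and $\Diam(G)\le6$ such that $T_p(G,B,\epsilon)\ge c_pn^3$ for $\epsilon=c_p'n^{-p/(p-2)}$.
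\end{itemize}
\end{prop}

\subsection{Background and related work}
Amir, Nazarov and Peres~\cite{ANP} studied the dynamics without boundary and discovered the exponents $\beta_p$ and $\theta_p$. They also treated $p=\infty$ with boundary. The linear case without boundary had been analyzed by Elboim, Peres and Peretz~\cite{EPP}, whose worst-case bound has no factor $\log|V|$. More recently, Gan~\cite{Gan} estimated the consensus time, again without boundary, on boxes, trees and expanders. For $p\ge2$ he also bounded it by a logarithmic multiple of the consensus time for $p=2$. The graphs in Proposition~\ref{prop:examples}(b) have $t_B\le3$, so that comparison does not extend to prescribed boundary values.

For $2\le p<\infty$, the upper bounds in \cite{ANP,GPZ,Gan} come from exponential decay of the energy, and a logarithm is lost in passing to the supremum norm. We use barriers instead. The argument has a deterministic part and a probabilistic part.

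The deterministic part bounds $K_\psi$ by summing the equation over level sets, a classical method for elliptic equations (see, e.g.,~\cite{Tal}). Its geometric inputs are taken from~\cite{GPZ}: a monotone path for $p<2$, and a bottleneck estimate for $p\ge2$, which we localize to the interior.

The probabilistic part shows that a barrier can be lowered by one step for every $O_p(n)$ random updates. Waiting for all vertices to be updated would cost $n\log n$ per step. The main new tool is Lemma~\ref{lem:markov}, a Markov inequality for $m_v$ whose constant does not depend on the degree of $v$. It also yields Theorem~\ref{th:graph}(b), which may be compared with the propagation lower bounds of~\cite{Gan}, where a factor of the maximal degree is lost.

\section{Preliminaries}
The symbols $c_p,C_p$ denote positive constants that depend only on $p$ and may change from line to line. Constants with a numerical subscript are fixed once chosen. We write $q:=p-1$ and use the convention $0^0=1$.

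\subsection{Basic properties of the local minimizer}
Let $U(x):=\mathrm{sgn}(x)|x|^{q}$. Then $m_v(f)$ is the unique zero of the strictly increasing function $y\mapsto\sum_{w\sim v}U(y-f(w))$. Hence $m_v(f)$ is strictly increasing in each $f(w)$ with $w\sim v$, and $m_v(af+b)=a\,m_v(f)+b$ for $a,b\in\R$. It follows that updates preserve the pointwise order and the set $\Omega_\psi$, and that $\norm{f_t-h}$ is nonincreasing in $t$. The \emph{reflection} $f\mapsto1-f$ commutes with updates, and $K_{1-\psi}=K_\psi$.

Put $\nabla f(v,w):=f(v)-f(w)$ and $\Delta_pf(v):=\sum_{w\sim v}U(\nabla f(v,w))$. On $I$, the functions $\Delta_pf$ and $R_pf$ have the same sign, and both vanish when $f=h$. We call $f$ {\bf $p$-superharmonic} if they are nonnegative on $I$. For $S\subseteq I$, let $\partial S$ be the set of ordered pairs $(v,w)$ with $v\in S$, $w\notin S$ and $v\sim w$. Since $U$ is odd,
\begin{equation}\label{eq:div}
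\sum_{v\in S}\Delta_pf(v)=\sum_{\partial S}U(\nabla f).
\end{equation}

\begin{fact}[{\cite[Claims 2.3--2.6]{GPZ}}]\label{fact:super}
Let $f_0$ be $p$-superharmonic. Along any update sequence, each $f_t$ is $p$-superharmonic and $h\le f_{t+1}\le f_t$. Also, each interior vertex is joined to $B$ by a simple path along which $f_0$ is monotone.
\end{fact}

We will use the following standard comparison principle.

\begin{claim}\label{claim:compare}
If $R_pf\le R_pg$ on $I$ and $f\le g$ on $B$, then $f\le g$ on $V$.
\end{claim}
\begin{proof}
Suppose $M:=\max(f-g)>0$, and let $v$ attain this maximum. Then $v\in I$ and
\[
m_v(f)=f(v)-R_pf(v)\ge g(v)+M-R_pg(v)=m_v(g+M).
\]
As $f\le g+M$, strict monotonicity forces $f=g+M$ at all neighbors of $v$. By connectivity the maximum is attained on $B$, a contradiction.
\end{proof}

\subsection{Construction of barriers by Perron's method}

\begin{claim}\label{claim:barrier}
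For $\delta>0$, the set $\{f\in\Omega_\psi:R_pf\le\delta\}$ has a largest element $\phi_\delta$. It has the following properties.
\begin{itemize}
\item[{\bf(a)}] $\phi_\delta\ge h$ and $0\le R_p\phi_\delta\le\delta$.
\item[{\bf(b)}] At each $v\in I$, either $\phi_\delta(v)=1$ or $R_p\phi_\delta(v)=\delta$.
\item[{\bf(c)}] If $\delta=s/K_\psi(s)$, then $\phi_\delta\le h+s$.
\end{itemize}
\end{claim}
\begin{proof}
The set contains $h$. Let $\phi$ be its pointwise supremum. Every member $f$ satisfies $f(v)\le m_v(f)+\delta\le m_v(\phi)+\delta$ on $I$, so $\phi$ is itself a member. If (b) failed at $v$, we could raise $\phi(v)$ slightly and stay in the set, because the residuals at other vertices would not increase. This proves (b). Since $R_p\phi(v)\ge0$ wherever $\phi(v)=1$, part (a) follows. If (c) failed, then \eqref{eq:K} would give $s<\norm{\phi-h}\le K_\psi(s)\delta=s$.
\end{proof}

\section{Convergence rates for $1<p<\infty$: upper bounds}\label{s:upper}

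The upper bounds follow from Theorem~\ref{th:graph}(a) and the next proposition. In this section $D:=D_I$, so that $1\le D\le n$ and $|E(I)|\le nD/2$.

\begin{prop}\label{prop:K}
For all boundary values $\psi:B\to[0,1]$ and all $s\in(0,1]$,
\[
K_\psi(s)\le\begin{cases}C_p\,n(nD)^{\frac1{p-1}}s^{-\frac{2-p}{p-1}}&p\in(1,2),\\ C_p\,n^2D^{\theta_p}&p\in[2,\infty).\end{cases}
\]
\end{prop}

\subsection{Auxiliary inequalities}
The first inequality is standard; compare \cite[Claims 3.3 and 3.4]{GPZ}.

\begin{claim}\label{claim:U}
For $p\in(1,\infty)$, $x\in\R$ and $z>0$,
\[
c_p\,z(|x|+z)^{p-2}\le|U(x\pm z)-U(x)|\le C_p\,z(|x|+z)^{p-2}.
\]
\end{claim}
\begin{proof}
Since $U$ is odd and homogeneous, it suffices to treat the plus sign with $z=1$. The function $(U(x+1)-U(x))/(|x|+1)^{p-2}$ is positive and continuous, and tends to $p-1$ as $|x|\to\infty$.
\end{proof}

For $\eta>0$ define $\Theta_\eta(z):=(\eta+z)^p\,\mathbf 1_{z>0}$. This is nondecreasing in both $z$ and $\eta$.

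\begin{lem}\label{lem:markov}
There is $C_{1,p}\ge1$ with the following property. Let $\Phi:V\to\R$ be deterministic and let $f:V\to\R$ be random, with any joint law. Then for $v\in I$ and $\eta>0$,
\[
\Pr\bigl(m_v(f)>m_v(\Phi)+\eta\bigr)\le C_{1,p}\,\eta^{-p}\max_{w\sim v}\E\bigl[\Theta_\eta(f(w)-\Phi(w))\bigr].
\]
\end{lem}
\begin{proof}
For $w\sim v$ put
\[
z_w:=f(w)-\Phi(w),\quad y_w:=m_v(\Phi)+\eta-\Phi(w),\quad \omega_w:=U(y_w)-U(y_w-\eta).
\]
The weights $\omega_w$ are positive and deterministic. By the definition of $m_v(\Phi)$ we have $\sum_wU(y_w-\eta)=0$, so $\sum_w\omega_w=\sum_wU(y_w)$. On the event in question, $\sum_wU(y_w-z_w)<0$, and therefore
\begin{equation}\label{eq:weights}
\sum_{w\sim v}\omega_w<\sum_{w\sim v}\bigl(U(y_w)-U(y_w-z_w)\bigr).
\end{equation}
A summand on the right is nonpositive if $z_w\le0$. If $z_w>0$, it is at most $U(y_w)-U(y_w-\eta-z_w)$. By Claim~\ref{claim:U}, the latter is at most
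\[
C_{1,p}\,\omega_w\,\frac{\eta+z_w}{\eta}\Bigl(\frac{|y_w|+\eta+z_w}{|y_w|+\eta}\Bigr)^{p-2}
\le C_{1,p}\,\omega_w\Bigl(\frac{\eta+z_w}\eta\Bigr)^p.
\]
Thus \eqref{eq:weights} implies $\sum_w\omega_w<C_{1,p}\eta^{-p}\sum_w\omega_w\Theta_\eta(z_w)$. Markov's inequality completes the proof.
\end{proof}

The next lemma is the bottleneck estimate from the proof of \cite[Lemma~3.8]{GPZ}. We repeat that argument, but order only the vertices of $S$. This removes the dependence on $|B|$.

\begin{lem}\label{lem:bottleneck}
Let $p\ge2$, let $f$ be $p$-superharmonic, and let $\varnothing\ne S\subseteq I$. Then
\[
\sum_{E(S)}|\nabla f|^{p-2}\le2nD^{\theta_p}\sum_{\partial S}|\nabla f|^{p-2}.
\]
\end{lem}
\begin{proof}
For $p=2$ this holds because $\partial S\ne\varnothing$. Let $p>2$ and $\alpha:=\frac{p-2}{p-1}\in(0,1)$, so that $\theta_p=\max\{1-2\alpha,0\}$. Label $S$ by $1,\ldots,|S|$ so that $f$ is nondecreasing. Put $A:=\sum_{\partial S}|\nabla f|^q$. For $i<j$ in $S$, put $a_{ij}:=(f(j)-f(i))^q$ if $i\sim j$, and $a_{ij}:=0$ otherwise.

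Applying \eqref{eq:div} to $\{1,\ldots,k\}$ gives $\sum_{i\le k<j}a_{ij}\le A$. Summing over $k$, we obtain
\[
\sum_{i<j}(j-i)a_{ij}\le nA.
\]
Let $d_i$ be the number of neighbors $j>i$ of $i$ in $S$, and let $A_i:=\sum_{j>i}a_{ij}$. Indices with $d_i=0$ are omitted below. Along these neighbors, both $j-i$ and $a_{ij}$ are nondecreasing, and the mean of $j-i$ is at least $d_i/2$. Chebyshev's sum inequality therefore gives $\sum_id_iA_i\le2nA$. By concavity,
\[
\sum_{j>i}a_{ij}^\alpha\le d_i^{1-\alpha}A_i^\alpha\le d_i^{\theta_p}(d_iA_i)^\alpha.
\]
Since $0\le\theta_p/(1-\alpha)\le1$ and $\sum_id_i\le nD$, the inequalities of H\"older and Jensen yield
\[
\sum_{E(S)}|\nabla f|^{p-2}=\sum_{i<j}a_{ij}^\alpha\le\Bigl(\sum_id_i^{\frac{\theta_p}{1-\alpha}}\Bigr)^{1-\alpha}(2nA)^\alpha\le2nD^{\theta_p}A^\alpha.
\]
Finally, $A^\alpha\le\sum_{\partial S}|\nabla f|^{p-2}$ by subadditivity.
\end{proof}

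\subsection{Estimate of the error in terms of the residual}

\begin{proof}[Proof of Proposition~\ref{prop:K}]
Let $f\in\Omega_\psi$ satisfy $\norm{f-h}\ge s$, and put $\delta:=\norm{R_pf}>0$. By reflection we may assume that $\norm{f-h}=\max(f-h)$. Write
\[
\phi:=\phi_\delta,\qquad g:=\phi-h\ge0,\qquad M:=\max g.
\]
Since $f\le\phi$, we have $s\le\norm{f-h}\le M\le1$. It suffices to bound $M/\delta$.

The inequality $R_p\phi(v)\le\delta$ says that $\sum_{w\sim v}U(\nabla\phi(v,w)-\delta)\le0$. Sum this over $v$ in a set $S\subseteq I$. An edge of $E(S)$ with $|\nabla\phi|=x$ contributes $U(x-\delta)-U(x+\delta)$. Also $\sum_{\partial S}U(\nabla h)=0$ by \eqref{eq:div}. Hence Claim~\ref{claim:U} gives
\begin{equation}\label{eq:cut}
\sum_{\partial S}\bigl(U(\nabla\phi-\delta)-U(\nabla h)\bigr)\le C_p\,\delta\sum_{E(S)}(|\nabla\phi|+\delta)^{p-2}.
\end{equation}
Edges that meet $B$ do not appear on the right side.

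\medskip
{\bf Case 1: $p\in(1,2)$.}
Consider adjacent vertices $v,w$ with $z:=\nabla g(v,w)\ge2\delta$. Apply \eqref{eq:cut} to $S:=\{g\ge g(v)\}\subseteq I$. The right side is at most $C_pnD\delta^q$. On the left side, a pair ending in $B$ has $\nabla g\ge2\delta$, so its term is nonnegative. There are at most $nD$ pairs ending in $I$. Each has $\nabla g>0$, so its term is at least $U(\nabla h-\delta)-U(\nabla h)\ge-C_p\delta^q$. The term of $(v,w)$ itself is at least $U(\nabla h+z/2)-U(\nabla h)$. By Claim~\ref{claim:U}, it follows that
\begin{equation}\label{eq:edge}
z\le\lambda\bigl(|\nabla h(v,w)|+z\bigr)^{1-q},\qquad\text{where }\lambda:=C_pnD\delta^q.
\end{equation}

By Fact~\ref{fact:super}, a vertex where $g=M$ is joined to $B$ by a simple path along which $h$ is monotone. Stop this path at its first boundary vertex. It then has at most $n$ edges, and $\sum|\nabla h|\le1$ along it. Orient it toward $B$, and let $Z$ be the sum of $\nabla g$ over those of its edges where $\nabla g\ge2\delta$. Then $M\le2n\delta+Z$. Summing \eqref{eq:edge} and using concavity,
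\[
Z\le\lambda n^q(1+Z)^{1-q}\le2\lambda n^q\max\{1,Z\}.
\]
Thus $\min\{1,Z\}\le2\lambda n^q$. Since $M\le1$, we get
\[
M\le\min\{1,2n\delta\}+\min\{1,Z\}\le(2n\delta)^q+2\lambda n^q\le C_pnD(n\delta)^q.
\]
Therefore $M/\delta\le C_pn(nD)^{1/q}M^{1-1/q}\le C_pn(nD)^{1/q}s^{-\frac{2-p}{p-1}}$.

\medskip
{\bf Case 2: $p\in[2,\infty)$.}
Let $0=s_0<s_1<\cdots<s_k=M$ be the values of $g$, and note that $k\le n$. It suffices to show that every gap $\gamma:=s_j-s_{j-1}$ is at most $C_pnD^{\theta_p}\delta$. We may assume that $\gamma\ge2\delta$.

Take $S:=\{g\ge s_j\}\subseteq I$. On $\partial S$ we have $\nabla h\le\nabla\phi-\gamma$. By Claim~\ref{claim:U}, each term on the left of \eqref{eq:cut} is at least
\[
U(\nabla\phi-\gamma/2)-U(\nabla\phi-\gamma)\ge c_p\,\gamma\max\{|\nabla\phi|,\gamma\}^{p-2}.
\]
Put $Y:=\sum_{\partial S}\max\{|\nabla\phi|,\gamma\}^{p-2}\ge\gamma^{p-2}$. Since $\phi$ is $p$-superharmonic, \eqref{eq:cut} and Lemma~\ref{lem:bottleneck} give
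\[
\gamma Y\le C_p\,\delta\bigl(nD^{\theta_p}Y+nD\delta^{p-2}\bigr).
\]
Hence $y:=\gamma/\delta$ satisfies $y\le C_p(nD^{\theta_p}+nDy^{2-p})$, which implies
\[
y\le C_p\max\bigl\{nD^{\theta_p},(nD)^{\frac1{p-1}}\bigr\}.
\]
This is the required bound, because
\[
(nD)^{\frac1{p-1}}=nD^{\frac{3-p}{p-1}}(D/n)^{\frac{p-2}{p-1}}\le nD^{\theta_p}.\qedhere
\]
\end{proof}

\subsection{Lowering a barrier under random updates}
Run \eqref{eq:dyn} from a fixed $f_0\in\Omega_\psi$, and put $\varrho:=1-\frac1{2n}$. For $\Phi:V\to\R$ and $\eta>0$, define
\[
\M(\Phi,\eta):=\sup_{t\ge0}\ \max_{v\in V}\ \varrho^{-t}\,\E\bigl[\Theta_\eta(f_t(v)-\Phi(v))\bigr]\in[0,\infty].
\]
This is nonincreasing in $\Phi$ and nondecreasing in $\eta$. We show that lowering a barrier by $\eta$ costs only a constant factor in $\M$.

\begin{lem}\label{lem:step}
There is $C_{2,p}\ge1$ such that, if $\eta>0$, $a\ge0$ and $\Phi=\phi_{2\eta}+a$, then
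\[
\M(\Phi,\eta)\le C_{2,p}\max\{\eta^p,\M(\Phi+\eta,\eta)\}.
\]
\end{lem}
\begin{proof}
Let $Q$ be the maximum on the right, which we may assume is finite. If $v\in B$ or $\phi_{2\eta}(v)=1$, then $f_t(v)\le\Phi(v)$ for all $t$, so $v$ contributes nothing to $\M(\Phi,\eta)$.

At any other vertex $v$, Claim~\ref{claim:barrier}(b) gives $m_v(\Phi+\eta)+\eta=\Phi(v)$. Put $\pi_t:=\Pr(f_t(v)>\Phi(v))$. The vertex $v_{t+1}$ is independent of $f_t$, so Lemma~\ref{lem:markov}, applied with $\Phi+\eta$, gives
\begin{align*}
\pi_{t+1}&=\Bigl(1-\frac1n\Bigr)\pi_t+\frac1n\Pr\bigl(m_v(f_t)>\Phi(v)\bigr)\\
&\le\Bigl(1-\frac1n\Bigr)\pi_t+\frac1nC_{1,p}\eta^{-p}Q\varrho^t.
\end{align*}
Since $\pi_0\le1$ and $2(1-\frac1n)+\frac1n=2\varrho$, induction yields $\pi_t\le2C_{1,p}\eta^{-p}Q\varrho^t$. For all real $z$ we have
\[
\Theta_\eta(z)\le(2\eta)^p\,\mathbf 1_{z>0}+2^p\,\Theta_\eta(z-\eta),
\]
as one sees by separating $z\le\eta$ from $z>\eta$. Taking $z=f_t(v)-\Phi(v)$ and then expectations proves the lemma, with $C_{2,p}=2^p(2C_{1,p}+1)$.
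\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:graph}(a)]
Let $\ell:=\lceil\log_2(1/\epsilon)\rceil$. For $0\le k\le\ell$ put
\[
\epsilon_k:=2^k\epsilon,\qquad K_k:=K_\psi(\epsilon_k),\qquad\eta_k:=\frac{\epsilon_k}{2K_k},\qquad\Phi_k:=\phi_{2\eta_k}.
\]
Then $\eta_0\le\cdots\le\eta_\ell\le1$ and $H:=H_\psi(\epsilon)=\sum_{k<\ell}K_k\ge\ell$. By Claim~\ref{claim:barrier}, $h\le\Phi_k\le h+\epsilon_k$.

Let $Q_k:=\max\{1,\M(h+\epsilon_k,\eta_k)\}$. As $f_t\le1\le h+\epsilon_\ell$, we have $Q_\ell=1$. Fix $k<\ell$ and let $J:=\lceil4K_k\rceil\le5K_k$, so that $\Phi_k+J\eta_k\ge h+\epsilon_{k+1}$. Applying Lemma~\ref{lem:step} $J$ times gives
\[
Q_k\le\max\{1,\M(\Phi_k,\eta_k)\}\le C_{2,p}^J\max\{1,\M(\Phi_k+J\eta_k,\eta_k)\}\le C_{2,p}^{5K_k}Q_{k+1}.
\]
Hence $Q_0\le C_{2,p}^{5H}$. Moreover, $1/\eta_0=2K_0/\epsilon\le2H\cdot2^\ell\le e^{2H}$. Thus for each $v\in I$,
\[
\Pr(f_t(v)>h(v)+\epsilon)\le\eta_0^{-p}Q_0\,\varrho^t\le\exp\Bigl(C_pH-\frac t{2n}\Bigr).
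\]
By reflection, the same bound holds for $\Pr(f_t(v)<h(v)-\epsilon)$. A union bound over $I$ gives the tail estimate. Summing it over $t$, with each term capped at $1$, gives
\[
\E[\tau_p(\epsilon)]\le1+2n\bigl(C_pH+\log(2n)+1\bigr),
\]
which has the stated form since $H\ge1$.

For the synchronous dynamics, Claim~\ref{claim:barrier}(b) shows that if $j\ge1$ and $f_t^*\le\Phi_k+2j\eta_k$, then $f_{t+1}^*\le\Phi_k+2(j-1)\eta_k$. So the upper bound $h+\epsilon_{k+1}$ improves to $h+\epsilon_k$ within $\lceil2K_k\rceil\le3K_k$ steps, and then persists. Summing over $k<\ell$ and using reflection gives $\tau_p^{sync}(\epsilon)\le3H$.
\end{proof}

\subsection{Proof of the upper bounds in Theorem~\ref{th:main} and Corollary~\ref{cor:sync}}
Insert Proposition~\ref{prop:K} into the definition of $H_\psi(\epsilon)$. For $p<2$ we get a geometric series dominated by its first term. For $p\ge2$ we get $\lceil\log_2(1/\epsilon)\rceil$ equal terms. In both cases, by \eqref{eq:F},
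\[
H_\psi(\epsilon)+\log n\le\frac{C_p\Lambda_p(\epsilon)}{nF_*(n,p,D_I)}.
\]
Both upper bounds now follow from Theorem~\ref{th:graph}(a).\qed

\section{Proof of the lower bounds in Theorem~\ref{th:main} and Corollary~\ref{cor:sync}}\label{s:lower}

\subsection{Known lower bounds}
We quote the following from \cite[Theorem~1.3 and Corollary~1.5]{GPZ}. The case $\epsilon=1/2$ rests on the constructions of~\cite{ANP}.

\begin{thm}[Gan--Peres--Zuo]\label{th:known}
Suppose that $p\in(1,2)$ and $\epsilon\in(0,1/2]$, or that $p\ge2$ and $\epsilon=1/2$. For $N\ge C_p$ and $2\le D\le N$, there are a connected graph with $|V|\le N$ and $D_G\le D$, a boundary, and a profile in $[0,1]^V$, such that $\tau_p(\epsilon)\ge c_p\Lambda_p(\epsilon)/F_*(N,p,D)$ along every update sequence. The same statement holds with $|I|\,\tau_p^{sync}(\epsilon)$ in place of $\tau_p(\epsilon)$.
\end{thm}

Approximation times are nonincreasing in $\epsilon$. It therefore remains to treat $p\ge2$ with $\epsilon$ below a constant depending on $p$.

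\subsection{A joint lower bound for $p\ge2$}
We use one half of the accordion graph of~\cite{ANP}, with its two ends pinned at $0$ and $1$. To gain the factor $\log(1/\epsilon)$ we need a pointwise lower bound on $f_t-h$, since such a bound can be iterated.

Let $L,k,d$ be positive integers with $4\le k\le L/3$, and put $\ell:=2L+k+1\le3L$. The graph has layers $W_0,\ldots,W_\ell$, where $|W_i|=d$ for $L<i\le L+k$ and $|W_i|=1$ otherwise. Two vertices are adjacent exactly when they lie in consecutive layers. The boundary is $W_0\cup W_\ell$, with values $0$ and $1$ respectively. We call the vertices of $W_L$ and $W_{L+k+1}$ the \emph{anchors}, and the union of the layers $W_{L+2},\ldots,W_{L+k-1}$ the \emph{core}. The core has $(k-2)d\ge kd/2$ vertices.

The extension $h$ is constant on each layer, and
\begin{equation}\label{eq:slope}
|W_{i-1}||W_i|\bigl(h(W_i)-h(W_{i-1})\bigr)^q=\sigma^q\qquad(1\le i\le\ell),
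\end{equation}
where $\sigma$ is chosen so that the increments sum to $1$. Indeed, \eqref{eq:slope} gives $\Delta_ph=0$ on $I$. All increments are at most $\sigma$, and the first $L$ and the last $L$ equal $\sigma$. So $\frac1{3L}\le\sigma\le\frac1{2L}$. Define
\[
\chi(v):=\min\{i/L,\ 1,\ (\ell-i)/L\}\qquad(v\in W_i).
\]

\begin{lem}\label{lem:block}
For $p\ge2$ there are $\kappa_p\in(0,1/4]$ and $c_p>0$ with the following property. If $k\le\kappa_pL$ and $0<\eta\le\kappa_p$, then $f_0:=h+\eta\chi$ is $p$-superharmonic and takes values in $[0,1]$. Along every update sequence,
\[
f_t\ge h+\frac\eta2\chi\qquad\text{for all }t\le c_pL(kd)^2d^{\frac{3-p}{p-1}}.
\]
\end{lem}
\begin{proof}
Since $\eta/L\le\sigma$, the profile $f_0$ is nondecreasing in the layer index, so its values lie in $[0,1]$. We have $\Delta_pf_0>0$ at the anchors and $\Delta_pf_0=0$ elsewhere in $I$. Thus Fact~\ref{fact:super} applies.

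\medskip
{\bf Step 1: the error varies little between consecutive layers.}
Fix any time $t$ and let $g:=f_t-h\ge0$. By \eqref{eq:div} and $f_t\le f_0$,
\[
\sum_{v\in I}\Delta_pf_t(v)\le U(\sigma+\eta/L)-U(\sigma-\eta/L)\le C_p\eta\sigma^q.
\]
All terms on the left are nonnegative. Let $S=\{g>s\}$ with $s\ge0$, or $S=\{g\ge s\}$ with $s>0$. Then $S\subseteq I$ and $\nabla g>0$ on $\partial S$. Claim~\ref{claim:U} and \eqref{eq:div} give
\begin{equation}\label{eq:flux}
c_p\sum_{\partial S}\nabla g\,|\nabla h|^{p-2}\le\sum_{\partial S}\bigl(U(\nabla f_t)-U(\nabla h)\bigr)=\sum_{v\in S}\Delta_pf_t(v)\le C_p\eta\sigma^q.
\end{equation}
Let $s_i$ be a median of $g$ on $W_i$. For $j=i\pm1$ put $\sigma_{ij}:=|h(W_i)-h(W_j)|$. Each $w\in W_j$ has at least $|W_i|/2$ neighbors in $W_i$ with $g\le s_i$, and at least $|W_i|/2$ with $g\ge s_i$. Apply \eqref{eq:flux} to $\{g>s_i\}$ and, if $s_i>0$, to $\{g\ge s_i\}$. This gives
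\[
|W_i|\,\sigma_{ij}^{p-2}\sum_{w\in W_j}|g(w)-s_i|\le C_p\eta\sigma^q.
\]
By \eqref{eq:slope}, there is therefore $C_{3,p}\ge1$ such that
\begin{equation}\label{eq:median}
\frac1{|W_j|}\sum_{w\in W_j}|g(w)-s_i|\le C_{3,p}\,\eta\,\sigma_{ij}\qquad(|i-j|=1).
\end{equation}
We take $\kappa_p:=1/(4C_{3,p})$.

\medskip
{\bf Step 2: the core moves slowly.}
Let $v\in W_i$ be in the core. The increments of $h$ on both sides of $W_i$ equal $\bar\sigma:=\sigma d^{-2/q}$. By \eqref{eq:median}, at least half of the vertices in each of $W_{i-1}$ and $W_{i+1}$ satisfy $|g-s_i|\le\bar\sigma/2$. So at least $d/2$ neighbors of $v$ have $f_t\le h(v)+s_i-\bar\sigma/2$, and at least $d/2$ have $f_t\ge h(v)+s_i+\bar\sigma/2$. For every real $y$, it follows that
\[
\frac{\partial^2}{\partial y^2}\sum_{w\sim v}|y-f_t(w)|^p\ge p(p-1)\frac d2\Bigl(\frac{\bar\sigma}2\Bigr)^{p-2}\ge c_p\,d^{\frac{3-p}{p-1}}\sigma^{p-2}.
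\]
Hence, at any time, an update that lowers a core value by $r$ lowers the energy by at least $c_pd^{\frac{3-p}{p-1}}\sigma^{p-2}r^2$. The total decrease of the energy is at most
\[
\en_p(f_0)-\en_p(h)=L\bigl((\sigma+\eta/L)^p+(\sigma-\eta/L)^p-2\sigma^p\bigr)\le C_p\sigma^{p-2}\eta^2/L.
\]
This bounds the sum of $r^2$ over all updates in the core. We pass to the sum of $r$ by the Cauchy--Schwarz inequality, a device used to count moves in~\cite{PPTWZ}. In the first $t$ steps, the sum of the core values drops by at most
\[
C_p\,\eta\,t^{1/2}\bigl(Ld^{\frac{3-p}{p-1}}\bigr)^{-1/2}.
\]
For $t$ as in the lemma, with $c_p$ small enough, this is at most $\eta kd/8$. Initially $f_0-h=\eta$ on the core. So at time $t$, the mean of $g$ on some core layer $W_j$ is at least $3\eta/4$.

\medskip
{\bf Step 3: the pointwise bound.}
At least half of the vertices of $W_{i+1}$ satisfy $|g-s_i|\ge|s_{i+1}-s_i|$. Thus \eqref{eq:median} gives $|s_{i+1}-s_i|\le2C_{3,p}\eta\sigma$ for all $i$. It also shows that $s_{j-1}$ and $s_{j+1}$ are within $C_{3,p}\eta\sigma$ of the mean of $g$ on $W_j$. Each anchor is a layer by itself, at distance at most $k$ from $W_j$. So at both anchors,
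\[
g\ge\frac{3\eta}4-2C_{3,p}\eta\sigma k\ge\frac{3\eta}4-C_{3,p}\eta\frac kL\ge\frac\eta2.
\]
The function $h+\frac\eta2\chi$ has zero residual away from the anchors, and $f_t$ is $p$-superharmonic. Claim~\ref{claim:compare}, with the anchors added to the boundary, gives $f_t\ge h+\frac\eta2\chi$.
\end{proof}

\begin{proof}[Proof of the remaining lower bounds]
Let $p\ge2$ and $\epsilon\le\kappa_p^2/4$. Take $L:=\lfloor N/4\rfloor$ and
\[
d:=\begin{cases}\min\{\lfloor D/2\rfloor,\lfloor\kappa_pL/4\rfloor\}&p<3,\\1&p\ge3,\end{cases}
\qquad k:=\lfloor\kappa_pL/d\rfloor.
\]
For $N\ge C_p$ we have $d\ge1$, $k\ge4$ and $\kappa_pL/2\le kd\le\kappa_pL$. If $p<3$, we also have $d\ge c_pD$. The graph has $2L+2+kd\le N$ vertices, all of degree at most $2d\le D$. The integer part $T$ of the time bound in Lemma~\ref{lem:block} satisfies
\[
T\ge c_pN^3D^{\theta_p}=c_p/F_*(N,p,D).
\]
Start from $f_0:=h+\kappa_p\chi$. Since updates preserve order, Lemma~\ref{lem:block} and induction give $f_{jT}\ge h+2^{-j}\kappa_p\chi$ for all $j\ge0$. For $j:=\lceil\frac12\log_2(1/\epsilon)\rceil$ we have $2^{-j}\kappa_p>\kappa_p\sqrt\epsilon/2\ge\epsilon$. Hence $\tau_p(\epsilon)>jT$ along every update sequence. This proves Theorem~\ref{th:main}(b).

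For Corollary~\ref{cor:sync} we argue as in \cite[Remark~4.3]{GPZ}. Update $I$ in a fixed cyclic order, and let $f_0^*=f_0$. The profiles $f_t$ decrease, so the value given to $v$ in round $t+1$ is at most $m_v(f_{nt})$. By induction $h\le f_{nt}\le f^*_t$, and so $N\tau_p^{sync}(\epsilon)\ge n\tau_p^{sync}(\epsilon)\ge\tau_p(\epsilon)$.
\end{proof}

\section{Graph-dependent convergence rates}\label{s:graph}

\subsection{A lower bound on every graph}

\begin{proof}[Proof of Theorem~\ref{th:graph}(b)]
First let $f_0(v)$, for $v\in I$, be a point of $\{0,1\}$ farthest from $h(v)$. Under either hypothesis, $|f_0-h|>\epsilon$ on all of $I$. So every interior vertex must be updated, and $\E[\tau_p(\epsilon)]\ge n\sum_{i\le n}1/i$ by the coupon collector formula. It remains to find a profile with $\E[\tau_p(\epsilon)]\ge c_pnK$ when $K:=K_\psi(2\epsilon)\ge16$.

By compactness, there is $f_0\in\Omega_\psi$ for which $M:=\norm{f_0-h}\ge2\epsilon$ and $\delta:=\norm{R_pf_0}$ satisfy $M/\delta=K$. By reflection we may assume that $h(v_*)-f_0(v_*)=M$ for some $v_*$. For integers $j\ge0$ put
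\[
\Phi_j:=f_0+2j\delta,\qquad\pi_t(j):=\max_{v\in V}\Pr(f_t(v)>\Phi_j(v)).
\]
For $j\ge1$ and $v\in I$ we have $m_v(\Phi_{j-1})+\delta\le\Phi_j(v)$. Apply Lemma~\ref{lem:markov} with $\Phi_{j-1}$ and $\eta=\delta$, and split the range of $f_t(w)-\Phi_{j-1}(w)$ into the intervals $(2i\delta,2(i+1)\delta]$. This gives
\[
\pi_{t+1}(j)\le\pi_t(j)+\frac{C_{1,p}}n\sum_{i\ge0}(2i+3)^p\,\pi_t(j-1+i)\qquad(j\ge1).
\]
Let $C_{4,p}:=C_{1,p}\sum_{i\ge0}(2i+3)^p2^{1-i}$. Since $\pi_0(j)=0$ and $\pi_t(0)\le1$, induction on $t$ shows that
\[
\pi_t(j)\le2^{-j}(1+C_{4,p}/n)^t\qquad(j,t\ge0).
\]
If $\tau_p(\epsilon)\le t$, then $f_t(v_*)\ge f_0(v_*)+M/2>\Phi_j(v_*)$ for $j:=\lceil K/4\rceil-1$. Hence
\[
\Pr(\tau_p(\epsilon)\le t)\le2^{1-K/4}e^{C_{4,p}t/n}.
\]
For $t:=\lfloor nK\log2/(8C_{4,p})\rfloor$, the right side is at most $2^{1-K/8}\le1/2$. So $\E[\tau_p(\epsilon)]\ge(t+1)/2\ge c_pnK$.
\end{proof}

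\begin{proof}[Proof of Corollary~\ref{cor:hit}]
We first construct $u$. Take $\psi\equiv0$ and $\delta:=1/(2K_\psi(1/2))$. By Claim~\ref{claim:barrier}, $0\le\phi_\delta\le1/2$, and hence $R_p\phi_\delta=\delta$ on $I$. So $u:=\phi_\delta/\delta$ vanishes on $B$ and has $R_pu=1$ on $I$. It is unique by Claim~\ref{claim:compare}. As $u\ge0$, we have $u\ge1$ on $I$.

Now let $\psi$ be constant, or let $p=2$ and $\psi$ be arbitrary. Then $R_p(h+au)=a$ on $I$ for every real $a$. Claim~\ref{claim:compare} gives $|f-h|\le\norm{R_pf}\,u$ for all $f\in\Omega_\psi$, so $K_\psi(s)\le t_{p,B}$ for all $s$. When $\psi\equiv0$, the profile $u/t_{p,B}$ shows that $K_\psi(1)=t_{p,B}$. Both assertions follow from Theorem~\ref{th:graph}.
\end{proof}

\subsection{Two counterexamples}
The first example adapts the stretched trees that Ding and Peres~\cite{DP}, following an idea of Benjamini, used to show that hitting and mixing times are sensitive to bounded changes of conductances. Here the change of drift comes from changing $p$.

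\begin{proof}[Proof of Proposition~\ref{prop:examples}(a)]
Constants in this proof depend on $p_1$ and $p_2$. Put $q_i:=p_i-1$, and choose positive integers $a,b$ with
\[
(b+1)2^{q_1}<a<(b-1)2^{q_2}.
\]
Then choose $\kappa\in(0,1)$ close to $0$ and $\xi\in(1,2)$ close to $1$, so that
\begin{align}
a(1-\kappa)^{q_1}&\ge(b+1)(2+\kappa)^{q_1},\label{eq:p1}\\
b(1-\xi^{-2})^{q_2}&\ge a(\xi-1)^{q_2}+(\xi^2-1)^{q_2}.\label{eq:p2}
\end{align}
Let $k$ be large and $X:=\lceil\log_\xi k\rceil$. Build a rooted tree with integer labels $y(\cdot)$ as follows. The root has label $0$. A vertex with label $y<X$ and depth less than $k$ has $a$ children labeled $y+1$ and $b$ children labeled $\max\{y-2,0\}$. All other vertices are leaves, and they form the boundary. Labels of adjacent vertices differ by at most $2$. Let $u_p$ vanish on the leaves and have $R_pu_p=1$ elsewhere on this tree.

Consider $w:=X-y\ge0$. From an interior vertex, $w$ drops by $1$ toward $a$ neighbors. It rises by at most $2$ toward each of the others, of which there are at most $b+1$. By \eqref{eq:p1}, $R_{p_1}w\ge\kappa$ in the interior. Claim~\ref{claim:compare} gives $\max u_{p_1}\le X/\kappa$.

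Next consider $z:=-\xi^{y}$. By \eqref{eq:p2}, $\Delta_{p_2}z\le0$ at interior vertices with $y\ge2$. At those with $y\le1$ we have $R_{p_2}z\le\xi^3\le8$. Depth changes by $1$ along each edge, so $w':=k-\mathrm{depth}+z$ satisfies $R_{p_2}w'\le9$. Also $w'\le0$ on the leaves, and $w'=k-1$ at the root. Claim~\ref{claim:compare} gives $\max u_{p_2}\ge(k-1)/9$.

To obtain $G$, replace each edge by a path of length $k$ and merge all leaves into a single boundary vertex. This graph is simple, and $\log n=O(k)$. At the $i$th vertex of the path from $x$ to $x'$, for $0\le i\le k$, set
\[
\widehat u_p:=k\bigl((k-i)u_p(x)+i\,u_p(x')\bigr)+i(k-i).
\]
A new vertex has degree two, so its local minimizer is the midpoint of the two neighboring values, and $R_p\widehat u_p=1$ there. At an old interior vertex $x$, the neighboring values are $\widehat u_p(x)+k(u_p(x')-u_p(x))+k-1$, so $R_p\widehat u_p(x)=k-(k-1)=1$. Hence $t_{p,B}=\max\widehat u_p$ on $G$, and
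\[
k^2\max u_p\le t_{p,B}\le k^2(\max u_p+1).
\]
Since $|B|=1$, all boundary data are constant. Corollary~\ref{cor:hit} gives
\[
T_{p_1}(G,B,1/2)=O(nk^2\log k),\qquad T_{p_2}(G,B,1/2)\ge cnk^3.
\]
The ratio is at least a constant times $k/\log k$. As $\log n=O(k)$, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}(b)]
Take a path $x_0\sim\cdots\sim x_n$. For $0<i<n$ attach a new vertex $b_i$ to $x_i$, and join all the $b_i$ to one further vertex $o$. Let $I:=\{o,x_1,\ldots,x_{n-1}\}$. This graph has $2n+1$ vertices, $3n-2$ edges and diameter at most $6$. The function given by $h(x_i)=h(b_i)=i/n$ and $h(o)=1/2$ has zero residual. Put $\psi:=h|_B$.

For $\eta\in(0,1/2]$, let $f\in\Omega_\psi$ agree with $h$ off the path, and let
\[
f(x_i):=h(x_i)+\eta\,i(n-i)/n^2.
\]
Fix $0<i<n$. The mean of $f(x_{i-1})$ and $f(x_{i+1})$ is $f(x_i)-\eta/n^2$, and $f(b_i)\le f(x_i)$. So $R_pf(x_i)\ge0$. Put $s:=\frac12(f(x_{i+1})-f(x_{i-1}))\ge\frac1{2n}$. At $y:=f(x_i)-2\eta/n^2$, Claim~\ref{claim:U} gives
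\[
\sum_{w\sim x_i}U(y-f(w))\le U(s-\eta/n^2)-U(s+\eta/n^2)+\eta^{p-1}\le-c_p\eta n^{-p}+\eta^{p-1}.
\]
This is nonpositive when $\eta$ is a sufficiently small constant times $n^{-p/(p-2)}$. For this $\eta$ we have $\norm{R_pf}\le2\eta/n^2$ and $\norm{f-h}=\eta/4$. Thus $K_\psi(\eta/4)\ge n^2/8$, and Theorem~\ref{th:graph}(b) with $\epsilon=\eta/8$ completes the proof.
\end{proof}

\section{Open questions}
For $p\ne2$ and nonconstant boundary data, the two sides of Theorem~\ref{th:graph} involve different scales, and we do not know whether they agree at a fixed accuracy.

\begin{question}
Is $\sup_\psi K_\psi(s/2)\le C_p\sup_\psi K_\psi(s)$ for all $G$, $B$ and $s\in(0,1]$? If so, Theorem~\ref{th:graph} would determine the order of $T_p(G,B,\epsilon)$ on every graph, for each fixed $\epsilon<1/2$.
\end{question}

The constant in Lemma~\ref{lem:markov} grows with $p$, while the worst-case rate is the same for all $p\ge3$.

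\begin{question}
Is there an absolute constant $C$ such that $\E[\tau_p(\epsilon)]\le Cn^3\log(1/\epsilon)$ for all $p\ge3$ and $\epsilon\in(0,1/2]$?
\end{question}

\end{document}
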